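# Optimal doubling, Poisson kernels and the unit normal: a short proof of a theorem of Kenig and Toro

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper concerns the information that the harmonic measure of a domain $\Omega\subset\mathbf R^{n+1}$ carries about the boundary. Kenig and Toro [KT2] considered sufficiently flat chord arc domains whose harmonic measure doubles, at small scales, like $n$-dimensional Lebesgue measure. They proved that if the logarithm of the Poisson kernel of such a domain has vanishing mean oscillation, then the unit normal does too. Our purpose is to give a short, elementary proof of this theorem. Throughout, we work with the Green function, extended by zero and regarded as a subharmonic function.

We begin with the definitions. Let $n\ge1$. We write $B(Q,r)$ for an open ball in $\mathbf R^{n+1}$, $B_r=B(0,r)$, and $\alpha$ for the volume of the unit ball of $\mathbf R^n$. The symbol $\operatorname{av}_E$ denotes an average over $E$.

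*Definition* 1.1. A domain $\Omega$ is *$\delta$-Reifenberg flat* if to each compact $K\subset\partial\Omega$ there corresponds $R_K>0$ with the following property. Whenever $Q\in K$ and $r\le R_K$, some unit vector $\nu$ satisfies

$$\{X\in B(Q,r):(X-Q)\cdot\nu>\delta r\}\subset\Omega,\qquad \{X\in B(Q,r):(X-Q)\cdot\nu<-\delta r\}\subset\Omega^c. \tag{1.1}$$

For small $\delta$ this is implied by the definition in [KT2]. There $\partial\Omega\cap B(Q,r)$ lies within $\delta r$ of a plane through $Q$, so each of the two remaining caps of the ball lies in $\Omega$ or in $\Omega^c$. The separation property of [KT2] gives each of $\Omega$ and $\Omega^c$ a fixed fraction of the ball, so each receives one cap.

Suppose also that $\Omega$ has locally finite perimeter, and put $\sigma=\mathcal H^n\llcorner\partial\Omega$. By (1.1) every boundary point belongs to the measure theoretic boundary. Hence $\sigma$ is the perimeter measure of $\Omega$, the inner unit normal $\vec n$ exists $\sigma$-a.e., and the Gauss–Green formula holds [M, Chs. 15, 16]. The boundary is *Ahlfors regular* if $\sigma(B(Q,r))$ is comparable to $r^n$, uniformly for $Q\in\partial\Omega$ and $r<\operatorname{diam}\partial\Omega$.

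Let $u$ be the Green function of $\Omega$ with pole $X_0\in\Omega$, or a Green function with pole at infinity. The latter means a positive harmonic function in $\Omega$ that vanishes continuously on $\partial\Omega$. Extend $u$ by zero. All boundary points are regular by (1.1), so $u$ is continuous away from the pole. There the corresponding harmonic measure $\omega$ satisfies

$$\Delta u=\omega \tag{1.2}$$

in the sense of distributions. For the pole at infinity, (1.2) is the definition of $\omega$. When $d\omega=h\,d\sigma$, the density $h$ is the *Poisson kernel*. It always exists for the domains considered in [KT2], by [DJ] and [S].

*Definition* 1.2. The measure $\omega$ is *asymptotically optimally doubling* if, for every $\tau\in(0,1)$,

$$\frac{\omega(B(Q,\tau r))}{\omega(B(Q,r))}\to\tau^n\quad\text{as } r\to0,$$

uniformly for $Q$ in compact subsets of $\partial\Omega$. A function $f\in L^2_{\rm loc}(\sigma)$ belongs to $\mathrm{VMO}(\partial\Omega)$ if, with the same uniformity and with averages taken with respect to $\sigma$,

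$$\operatorname{osc}(f;Q,r):=\Big(\operatorname{av}_{B(Q,r)}\big|f-\operatorname{av}_{B(Q,r)}f\big|^2\Big)^{1/2}\to0\quad\text{as } r\to0 .$$

**MAIN THEOREM.** *There is $\delta(n)>0$ with the following property. Let $0<\delta\le\delta(n)$, and let $\omega$ be the harmonic measure of $\Omega\subset\mathbf R^{n+1}$ with a finite pole or with pole at infinity. Suppose that:*

1. *$\Omega$ is $\delta$-Reifenberg flat, has locally finite perimeter, and has Ahlfors regular boundary;*
2. *$\omega$ is asymptotically optimally doubling;*
3. *$d\omega=h\,d\sigma$ with $\log h\in\mathrm{VMO}(\partial\Omega)$.*

*Then $\vec n\in\mathrm{VMO}(\partial\Omega)$.*

A $\delta$-chord arc domain in the sense of [KT2] satisfies condition 1 by definition. The statement therefore contains the Main Theorem of [KT2, §5], together with its finite pole versions for unbounded and bounded domains (Theorems 5.3 and 5.4 there). We do not need the further assumption, made in those results, that the mean oscillation of $\vec n$ is small to begin with.

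The theorem is an endpoint counterpart of the result of Alt and Caffarelli [AC], in which Hölder continuity of $\log h$ yields Hölder continuity of $\vec n$. The planar case goes back to Pommerenke [P], the problem in higher dimensions to Jerison [J], and the converse is in [KT1]. The proof in [KT2] combines the Kowalski–Preiss classification of uniform measures [KP], Semmes' decomposition, a comparison of $h$ with the Poisson kernel of a half-space, and Rellich's identity.

Kenig and Toro later removed condition 2 by a blow-up argument [KT3]; we do not reprove that stronger result. Their argument has two substantial components. One is a sharp pointwise bound for the gradient of the blow-up, obtained from the nontangential behavior of $\nabla u$. The other is a Liouville theorem that rests on the Alt–Caffarelli regularity theory [KT4]. Azzam, Mourgoglou and Tolsa [AMT] shortened the first component by using the jump relations for layer potentials on uniformly rectifiable sets.

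The proof below uses none of these tools, nor the boundary Harnack principle or the other estimates for nontangentially accessible domains. Beyond textbook facts on subharmonic and Sobolev functions, it needs only De Giorgi's theorem on the reduced boundary, the Hardy–Littlewood maximal theorem, and the John–Nirenberg inequality.

Section 2 contains a compactness lemma, which is used twice. In Section 3 we show that every blow-up of $u$ is a half-space solution. The reason is that optimal doubling gives the blow-up the same radial averages about all boundary points. By flatness, a very wide average is nearly an affine function of its center with nonzero slope, so the boundary lies in a plane. In Section 4 we state a Rellich inequality, the Main Lemma, and deduce the Main Theorem from it. In Section 5 we prove that inequality by applying Green's formula to $u$ and a translate of $u$.

Several ideas are borrowed. The blow-up scheme and the closing use of the Gauss–Green formula come from [KT3], and the limit (3.1) from [KT2, §2]. The use of Rellich's identity in this problem is due to Jerison [J]. Expanding radial averages at large scales is the method of [KP], where it is applied to the measure and carried to second order; compare also [MPS]. The blow-up at reduced boundary points in Section 5 follows [AC, §4], and the strong convergence in Lemma 2.1 is a standard device for Bernoulli problems (see, e.g., [KW]). The simplification comes from two steps: expanding the averages of $u$ instead of $\omega$, so that first order suffices, and replacing the pointwise gradient bound by the translation argument.

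## 2. Subharmonic functions and half-space limits

In this section we collect the potential theory that we need. Call $u$ *admissible* in an open set $U$ if it is continuous, nonnegative and subharmonic there, and vanishes on the support of the measure $\mu=\Delta u$. By (1.2), the Green function is admissible away from its pole.

Let $u$ be admissible and $u(P)=0$. For balls compactly contained in $U$, Jensen's formula [HK, Ch. 3] and comparison with the Poisson integral give

$$\operatorname{av}_{\partial B(P,r)}u=c_n\int_0^r\frac{\mu(B(P,s))}{s^n}\,ds,\qquad \sup_{\overline B(P,r)}u\le C_n\operatorname{av}_{\partial B(P,2r)}u, \tag{2.1}$$

where $c_n=1/\mathcal H^n(\partial B_1)$. In particular, the support of harmonic measure is all of $\partial\Omega$.

The mollifications of $u$ satisfy $2|\nabla u_\varepsilon|^2\le\Delta(u_\varepsilon^2)$, so $u\in W^{1,2}_{\rm loc}(U)$. By approximation,

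$$\int\psi\,d\mu=-\int\nabla u\cdot\nabla\psi\qquad\text{for }\psi\in C_c(U)\cap W^{1,2}(U). \tag{2.2}$$

Take $\psi=\varphi u$ with $\varphi\in C_c^\infty(U)$. The left side vanishes, and we obtain

$$\int\varphi|\nabla u|^2=\frac12\int u^2\Delta\varphi. \tag{2.3}$$

**LEMMA 2.1.** *Let $u_j$ be admissible in $B_{R_j}$, where $R_j\to\infty$, and suppose that $\limsup_j\sup_{B_R}u_j<\infty$ for every $R$.*

(a) *A subsequence converges in $L^2_{\rm loc}$ to a subharmonic function $v\ge0$ on $\mathbf R^{n+1}$. Along it, $\Delta u_j\rightharpoonup\Delta v$ as Radon measures, and $\limsup_j u_j(X)\le v(X)$ for every $X$.*

(b) *Suppose that $v$ is harmonic off a hyperplane $L\ni0$ and vanishes a.e. on some nonempty open set. Then $v(X)=a(X\cdot e)^+$ for some $a\ge0$ and some unit normal $e$ to $L$, so that $\Delta v=a\,\mathcal H^n\llcorner L$. Moreover, the subsequence converges strongly in $W^{1,2}_{\rm loc}$.*

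*Proof.* By (2.3) the sequence is bounded in $W^{1,2}_{\rm loc}$. A subsequence converges weakly there, and strongly in $L^2_{\rm loc}$, to a locally bounded $v\ge0$. The positive measures $\Delta u_j$ converge to $\Delta v$ as distributions, hence as measures. We take the subharmonic representative of $v$. Letting $j\to\infty$ and then $s\to0$ in $u_j(X)\le\operatorname{av}_{B(X,s)}u_j$ completes the proof of (a).

In (b), analyticity shows that $v$ vanishes on one side of $L$, say on $\{X\cdot e<0\}$. For $P\in L$, upper semicontinuity gives

$$v(P)\le\operatorname{av}_{B(P,s)}v\le\tfrac12\sup_{B(P,s)}v\to\tfrac12v(P)\qquad(s\to0).$$

Thus $v(P)=0$ and $v$ is continuous at $P$. A nonnegative harmonic function in a half-space that vanishes continuously on the boundary is linear [ABR, Ch. 7], so $v=a(X\cdot e)^+$.

In particular $v$ is admissible. Applying (2.3) to $u_j$ and to $v$ gives $\int\varphi|\nabla u_j|^2\to\int\varphi|\nabla v|^2$ for all $\varphi\in C_c^\infty$. Together with weak convergence, this yields strong convergence. □

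## 3. Optimal doubling and flat blow-ups

In this section we identify the blow-ups of $u$, using only flatness and condition 2. Let $Q_j\in\partial\Omega$ be a bounded sequence and let $r_j\to0$. Put

$$\Omega_j=\frac{\Omega-Q_j}{r_j},\qquad m_j=\frac{\omega(B(Q_j,r_j))}{\alpha r_j^n},\qquad u_j(X)=\frac{u(Q_j+r_jX)}{m_jr_j}.$$

For either kind of pole, $u_j$ is admissible in a ball $B_{R_j}$ with $R_j\to\infty$. Its Laplacian is the measure $\omega_j(E)=\omega(Q_j+r_jE)/(m_jr_j^n)$, and $\omega_j(B_1)=\alpha$.

**THEOREM 3.1.** *If $\delta(n)$ is small enough, there is a unit vector $e$ such that, along a subsequence,*

$$u_j\to(X\cdot e)^+\ \text{ in }W^{1,2}_{\rm loc},\qquad \chi_{\Omega_j}\to\chi_{\{X\cdot e>0\}}\ \text{ in }L^1(B_1).$$

*Proof.* In this proof $C$, $C_0$ and $c_0$ denote positive constants that depend only on $n$.

*Step 1: radial averages.* Let $P_j\in\partial\Omega_j$ with $|P_j|\le M$. We claim that

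$$\omega_j(B(P_j,s))\to\alpha s^n\qquad\text{for every }s>0. \tag{3.1}$$

By optimal doubling, $\omega_j(B(P_j,s))/\omega_j(B(P_j,t))\to(s/t)^n$ for all $s,t>0$. Taking $t=1$ proves (3.1) when $P_j=0$. In general $B_{t-M}\subset B(P_j,t)\subset B_{t+M}$ for $t>M$. Hence all limit points of $\omega_j(B(P_j,s))$ lie between $\alpha s^n(1-M/t)^n$ and $\alpha s^n(1+M/t)^n$. Let $t\to\infty$ to get (3.1).

Fix $R>0$. For large $j$ and all $s\le R$, optimal doubling also gives $\omega_j(B(P_j,s/2))\le2^{1/2-n}\omega_j(B(P_j,s))$. By iteration,

$$\omega_j(B(P_j,s))\le(2s/R)^{n-1/2}\,\omega_j(B(P_j,R))\qquad(0<s\le R).$$

We may therefore use dominated convergence in Jensen's formula (2.1), and obtain

$$\operatorname{av}_{\partial B(P_j,R)}u_j\to c_n\alpha R. \tag{3.2}$$

With $P_j=0$, (2.1) and (3.2) show that $\limsup_j\sup_{B_R}u_j\le CR$. Pass to the subsequence given by Lemma 2.1(a), with limit $v$, and set

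$$v_R(Y)=v(RY)/R .$$

Then $0\le v_R\le C$ on $B_2$ for every $R>0$.

Let $\Sigma=\{P:\liminf_j\operatorname{dist}(P,\partial\Omega_j)=0\}$, and note that $0\in\Sigma$. A compact set disjoint from $\Sigma$ misses $\partial\Omega_j$ for large $j$, so $v$ is harmonic off $\Sigma$.

Given $P\in\Sigma$, choose $P_j\in\partial\Omega_j$ tending to $P$ along a subsequence. For radial $\psi\in C_c(\mathbf R^{n+1})$, polar coordinates, (3.2) and bounded convergence give

$$\int\psi(X-P)v(X)\,dX=\lim\int\psi(X-P_j)u_j(X)\,dX=c_n\alpha\int\psi(X)|X|\,dX.$$

After a dilation this reads

$$\int\psi(Y-P/R)\,v_R(Y)\,dY=c_n\alpha\int\psi(Y)|Y|\,dY\qquad(P\in\Sigma,\ R>0). \tag{3.3}$$

*Step 2: $\Sigma$ lies in a hyperplane.* Let $\rho(Y)=(1-|Y|^2)_+^3$ and $g(Y)=6(1-|Y|^2)_+^2$. Then $\rho\in C^2$ and $\nabla\rho(Y)=-g(Y)Y$. For $|Z|<1$, Taylor's formula gives

$$|\rho(Y-Z)-\rho(Y)-(Z\cdot Y)g(Y)|\le C|Z|^2\chi_{B_2}(Y).$$

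Take $Z=P/R$ with $P\in\Sigma$ and $R>|P|$, and integrate against $v_R$. The two terms containing $\rho$ cancel by (3.3). Therefore

$$|P\cdot b_R|\le\frac{C|P|^2}{R},\qquad\text{where}\quad b_R=\int Y\,g(Y)\,v_R(Y)\,dY. \tag{3.4}$$

We now use flatness to bound $b_R$ from below. Fix $R$, apply (1.1) in $B(Q_j,Rr_j)$, and let $\nu$ be a limit point of the resulting unit vectors. Then

$$v_R=0\quad\text{a.e. on }\{Y\in B_1:Y\cdot\nu<-\delta\}. \tag{3.5}$$

By (3.3) with $P=0$, the integral $\int g\,v_R$ equals a dimensional constant $c_0>0$. Using (3.5) and $0\le v_R\le C$, we find

$$b_R\cdot\nu\ \ge\ \delta\int g\,v_R-2\delta\int_{\{|Y\cdot\nu|\le\delta\}}g\,v_R\ \ge\ c_0\delta-C_0\delta^2 .$$

If $\delta(n)\le c_0/(2C_0)$, then $|b_R|\ge c_0\delta/2$ for all $R$. Let $e$ be a limit point of $b_R/|b_R|$ as $R\to\infty$. By (3.4), $\Sigma$ is contained in $L=e^\perp$.

*Step 3: the limit.* The function $v$ is harmonic off $L$ and satisfies (3.5), so Lemma 2.1(b) applies. After changing the sign of $e$ if necessary, $u_j\to a(X\cdot e)^+$ in $W^{1,2}_{\rm loc}$ and $\omega_j\rightharpoonup a\,\mathcal H^n\llcorner L$. The limit measure does not charge $\partial B_1$, and $\omega_j(B_1)=\alpha$, so $a=1$.

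Finally, fix a small $\varepsilon>0$. For large $j$ the caps $D^\pm=\{X\in\overline B_1:\pm X\cdot e\ge\varepsilon\}$ miss $\partial\Omega_j$, so each lies in $\Omega_j$ or in $\Omega_j^c$. Since $u_j\to X\cdot e$ in $L^2(D^+)$, eventually $D^+\subset\Omega_j$. By (1.1), $\Omega_j^c$ fills a fixed fraction of $B_1$, so eventually $D^-\subset\Omega_j^c$. As $\varepsilon$ is arbitrary, $\chi_{\Omega_j}\to\chi_{\{X\cdot e>0\}}$ in $L^1(B_1)$. □

*Remark* 3.1. For the domain bounded by the Kowalski–Preiss cone [KT2, Prop. 3.1], conditions 2 and 3 hold but the conclusion fails. Its Green function with pole at infinity is even, so $b_R=0$ for the blow-up at the vertex. Flatness excludes this in Step 2.

## 4. From the Poisson kernel to the unit normal

Theorem 3.1 leaves open the possibility that $\partial\Omega_j$ is finely corrugated and has more area than its limit. In this section we rule that out by means of the following lower bound for $\int h^2\,d\sigma$, which is proved in Section 5.

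**MAIN LEMMA.** *Let $\Omega$ satisfy condition 1. Let $u$ be admissible in an open set $U$, with $u=0$ on $U\setminus\Omega$ and $\Delta u=h\sigma$ in $U$, where $h\in L^2_{\rm loc}(\sigma)$. Then for every unit vector $e$ and every nonnegative $\varphi\in C_c^\infty(U)$,*

$$\int\varphi\,h^2\,d\sigma\ \ge\ -\int\big(u\,\Delta\varphi+2\nabla u\cdot\nabla\varphi\big)\,\partial_eu\,dX. \tag{4.1}$$

*Proof of the Main Theorem.* Let $Q_j\in\partial\Omega$ be bounded and let $r_j\to0$. It suffices to show that $\operatorname{osc}(\vec n;Q_j,r_j)\to0$ along a subsequence. Take the subsequence and the vector $e$ of Theorem 3.1, and let $L=e^\perp$. Let $\sigma_j$ and $\vec n_j$ be the surface measure and inner normal of $\Omega_j$. Then $\omega_j=h_j\sigma_j$, where $h_j(X)=h(Q_j+r_jX)/m_j$.

We use the John–Nirenberg inequality for the doubling measure $\sigma$ in the following form ([JN]; see [BB, §3.3]). There are $C,c>0$, depending only on $n$ and the Ahlfors constants, such that if $\operatorname{osc}(f;P,s)\le\eta$ for all $P\in\partial\Omega\cap B(Q,Cr)$ and $s\le Cr$, then $B=B(Q,r)$ satisfies

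$$\sigma\big(B\cap\{|f-\operatorname{av}_Bf|>\lambda\}\big)\le C\exp(-c\lambda/\eta)\,\sigma(B)\qquad(\lambda>0).$$

Apply this to $f=\log h$. By convexity, $\operatorname{av}_Bh\ge\exp(\operatorname{av}_Bf)$. So for $\eta<c/2$,

$$\frac{\operatorname{av}_Bh^2}{(\operatorname{av}_Bh)^2}\le\operatorname{av}_B\exp\big(2|f-\operatorname{av}_Bf|\big)\le1+\frac{2C\eta}{c-2\eta}.$$

By condition 3 we may let $\eta\to0$ as $r\to0$, uniformly for $Q$ in compact sets. Hence $h\in L^2_{\rm loc}(\sigma)$. Since $\int_{B_1}h_j\,d\sigma_j=\alpha$, we also get

$$\limsup_j\ \sigma_j(B_1)\int_{B_1}h_j^2\,d\sigma_j\le\alpha^2. \tag{4.2}$$

Choose $\varphi\in C_c^\infty(B_1)$ with $0\le\varphi\le1$ and $I:=\int_L\varphi\,d\mathcal H^n>0$. Apply the Main Lemma to $\Omega_j$ and $u_j$. The right side of (4.1) is continuous under strong $W^{1,2}_{\rm loc}$ convergence, so

$$\liminf_j\int_{B_1}h_j^2\,d\sigma_j\ \ge\ -\int_{\{X\cdot e>0\}}\big((X\cdot e)\Delta\varphi+2\partial_e\varphi\big)\,dX=-I+2I=I.$$

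Combined with (4.2), this gives

$$\limsup_j\sigma_j(B_1)\le\alpha^2/I. \tag{4.3}$$

On the other hand, the Gauss–Green formula and Theorem 3.1 give

$$\int\varphi\,\vec n_j\cdot e\,d\sigma_j=-\int_{\Omega_j}\partial_e\varphi\,dX\ \to\ -\int_{\{X\cdot e>0\}}\partial_e\varphi\,dX=I. \tag{4.4}$$

By considering the two signs of $\vec n_j\cdot e$, one sees that

$$|\vec n_j-e|^2=2(1-\vec n_j\cdot e)\le4(1-\varphi\,\vec n_j\cdot e).$$

Average this over $B_1$ with respect to $\sigma_j$. The mean minimizes the quadratic deviation, so (4.3) and (4.4) yield

$$\limsup_j\operatorname{osc}(\vec n;Q_j,r_j)^2\le\limsup_j\frac1{\sigma_j(B_1)}\int_{B_1}|\vec n_j-e|^2\,d\sigma_j\le4\Big(1-\frac{I^2}{\alpha^2}\Big).$$

As $\varphi$ increases to $\chi_{B_1}$, $I$ tends to $\alpha$ and the right side tends to $0$. □

## 5. A Rellich inequality by translation

In this section we prove the Main Lemma. In a smooth domain, Rellich's identity says that the right side of (4.1) equals $\int\varphi h^2\,\vec n\cdot e\,d\sigma$. We replace $\partial_eu$ by a difference quotient, so that boundary values of $\nabla u$ are never needed.

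We use De Giorgi's theorem [M, Ch. 15] in the following form. For $\sigma$-a.e. $P$, as $t\to0$, the sets $(\Omega-P)/t$ converge in $L^1_{\rm loc}$ to $\{X\cdot\vec n(P)>0\}$, and their perimeter measures converge weakly to $\mathcal H^n\llcorner\vec n(P)^\perp$.

*Proof of the Main Lemma.* Write $\mu=h\sigma$. For small $t>0$ let $u^t(X)=u(X+te)$ and $w_t=(u^t-u)/t$. Near $\operatorname{spt}\varphi$ the function $u^t$ is admissible, with Laplacian $\mu^t\ge0$. Applying (2.2) to $u$ and to $u^t$, we get

$$\begin{aligned}\int\varphi\,u^t\,d\mu&\ \ge\ \int\varphi\,u^t\,d\mu-\int\varphi\,u\,d\mu^t\\ &=\int\nabla\varphi\cdot(u\nabla u^t-u^t\nabla u)\,dX\\ &=t\int\nabla\varphi\cdot(u\nabla w_t-w_t\nabla u)\,dX\\ &=-t\int\big(u\,\Delta\varphi+2\nabla u\cdot\nabla\varphi\big)\,w_t\,dX.\end{aligned}$$

Since $u\in W^{1,2}_{\rm loc}$, we have $w_t\to\partial_eu$ in $L^2_{\rm loc}$. It therefore remains to prove that

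$$\limsup_{t\to0}\int\varphi(P)\,\frac{u(P+te)}{t}\,h(P)\,d\sigma(P)\le\int\varphi\,h^2\,d\sigma. \tag{5.1}$$

Let $K=\partial\Omega\cap\operatorname{spt}\varphi$. Fix $0<s_0<\operatorname{diam}\partial\Omega$ so small that the closed $s_0$-neighborhood $K'$ of $K$ lies in $U$. For $P\in K$ put

$$h^*(P)=\sup_{0<s<s_0}s^{-n}\mu(B(P,s)).$$

By Ahlfors regularity, $h^*$ is at most a constant times the Hardy–Littlewood maximal function of $h\chi_{K'}$ with respect to $\sigma$. Hence $h^*\in L^2(K,\sigma)$. Since $u(P)=0$, (2.1) gives

$$\sup_{\overline B(P,t)}u\le C\,t\,h^*(P)\qquad(P\in K,\ 0<t<s_0/2). \tag{5.2}$$

The integrand on the left of (5.1) is thus dominated by $C\varphi\,h^*h\in L^1(\sigma)$. By Fatou's lemma, (5.1) will follow from

$$\limsup_{t\to0}\frac{u(P+te)}{t}\le h(P)\qquad\text{for }\sigma\text{-a.e. }P\in K. \tag{5.3}$$

Almost every $P\in K$ is a Lebesgue point of $h$ at which $h^*(P)<\infty$ and De Giorgi's theorem applies. Fix such a point, and a sequence $t_k\to0$ realizing the upper limit in (5.3). By (5.2), the functions $v_k(X)=u(P+t_kX)/t_k$ satisfy the hypotheses of Lemma 2.1. Let $v$ be the limit of a subsequence as in part (a).

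The Laplacian of $v_k$ is the measure $E\mapsto t_k^{-n}\mu(P+t_kE)$. By the choice of $P$, it follows that

$$\Delta v=h(P)\,\mathcal H^n\llcorner\vec n(P)^\perp .$$

Also $v_k$ vanishes off $(\Omega-P)/t_k$, so $v=0$ a.e. on $\{X\cdot\vec n(P)<0\}$. Lemma 2.1(b) now shows that $v(X)=h(P)(X\cdot\vec n(P))^+$. By Lemma 2.1(a),

$$\lim_k\frac{u(P+t_ke)}{t_k}=\lim_kv_k(e)\le v(e)\le h(P).$$

This proves (5.3), and with it the Main Lemma and the Main Theorem. □

## References

[ABR] S. Axler, P. Bourdon and W. Ramey, *Harmonic Function Theory*, 2nd ed., Springer, 2001.

[AC] H. W. Alt and L. A. Caffarelli, Existence and regularity for a minimum problem with free boundary, *J. Reine Angew. Math.* **325** (1981), 105–144.

[AMT] J. Azzam, M. Mourgoglou and X. Tolsa, The one-phase problem for harmonic measure in two-sided NTA domains, *Anal. PDE* **10** (2017), 559–588.

[BB] A. Björn and J. Björn, *Nonlinear Potential Theory on Metric Spaces*, European Math. Soc., 2011.

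[DJ] G. David and D. Jerison, Lipschitz approximation to hypersurfaces, harmonic measure, and singular integrals, *Indiana Univ. Math. J.* **39** (1990), 831–845.

[HK] W. K. Hayman and P. B. Kennedy, *Subharmonic Functions*, Vol. I, Academic Press, 1976.

[J] D. Jerison, Regularity of the Poisson kernel and free boundary problems, *Colloq. Math.* **60/61** (1990), 547–568.

[JN] F. John and L. Nirenberg, On functions of bounded mean oscillation, *Comm. Pure Appl. Math.* **14** (1961), 415–426.

[KP] O. Kowalski and D. Preiss, Besicovitch-type properties of measures and submanifolds, *J. Reine Angew. Math.* **379** (1987), 115–151.

[KT1] C. E. Kenig and T. Toro, Harmonic measure on locally flat domains, *Duke Math. J.* **87** (1997), 509–551.

[KT2] C. E. Kenig and T. Toro, Free boundary regularity for harmonic measures and Poisson kernels, *Ann. of Math.* **150** (1999), 369–454.

[KT3] C. E. Kenig and T. Toro, Poisson kernel characterization of Reifenberg flat chord arc domains, *Ann. Sci. École Norm. Sup.* (4) **36** (2003), 323–401.

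[KT4] C. E. Kenig and T. Toro, On the free boundary regularity theorem of Alt and Caffarelli, *Discrete Contin. Dyn. Syst.* **10** (2004), 397–422.

[KW] D. Kriventsov and G. S. Weiss, Rectifiability, finite Hausdorff measure, and compactness for non-minimizing Bernoulli free boundaries, arXiv:2306.10131.

[M] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge Univ. Press, 2012.

[MPS] R. Magnanini, J. Prajapat and S. Sakaguchi, Stationary isothermic surfaces and uniformly dense domains, *Trans. Amer. Math. Soc.* **358** (2006), 4821–4841.

[P] Ch. Pommerenke, On univalent functions, Bloch functions and VMOA, *Math. Ann.* **236** (1978), 199–208.

[S] S. Semmes, Analysis vs. geometry on a class of rectifiable hypersurfaces in $\mathbf R^n$, *Indiana Univ. Math. J.* **39** (1990), 1005–1035.
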